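\documentclass[11pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Pro}[equation]{Proposition}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C_k}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of unique continuation for mean curvature flow over cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Huang and Zhao: a rescaled mean curvature flow that is a $C^1$-small graph over an entire round cylinder cannot approach the cylinder faster than every exponential, unless it is the cylinder. A pointwise inequality shows that the nonlinear term is a small bounded perturbation in the Gaussian $H^1$ norm. Consequently the frequency of the solution, measured in that norm, cannot increase across a gap in the spectrum of the linearized operator.
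\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the speed at which a mean curvature flow can approach a cylindrical singularity. Magnifying a flow of hypersurfaces in $\RR^{n+1}$ continuously about a singular point produces a solution of the \emph{rescaled mean curvature flow}
\begin{equation}\label{e:rmcf}
(\partial_tX)^\perp=\overrightarrow H+\frac{X^\perp}{2}.
\end{equation}
Its stationary solutions are the self-shrinkers, which model singularities by Huisken's monotonicity formula \cite{H90}. The \emph{unique continuation problem} asks whether a nonstationary solution can converge to a shrinker faster than every exponential.

\subsection{Unique continuation over cylinders}

Convergence rates toward the round sphere were examined by Sesum \cite{S08}, and Strehlke \cite{S20} ruled out super-exponential convergence in that case. Martin-Hagemayer and Sesum \cite{MS23} treated all compact shrinkers, and Daniels-Holgate and Hershkovits \cite{DH25} compared two flows with the same compact singularity. Huang and Zhao \cite{HZ25} settled the problem for global graphs over the cylinders
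\[
\CC=\mathbb S^{n-k}_{\sqrt{2(n-k)}}\times\RR^k,\qquad 0\le k<n,
\]
and showed that the conclusion fails for local graphs. More recently, Song \cite{So26} treated graphs over asymptotically conical shrinkers whose supremum norm is integrable in time.

Our purpose is to give a simpler proof of the main theorem of Huang and Zhao \cite[Theorem 1.2]{HZ25}. Write $d\gamma=e^{-|x|^2/4}d\mu$, where $\mu$ is the Riemannian measure of $\CC$.

\begin{Thm}\label{t:main}
There is $\ep_0=\ep_0(n)>0$ with the following property. Let $(M_t)_{t\ge0}$ be a solution of \eqref{e:rmcf} that is the normal graph of $u(\cdot,t)$ over $\CC$, with $|u|+|\na u|\le\ep_0$ on $\CC\times[0,\infty)$. If $u\not\equiv0$, then there are $c,\alpha_0>0$ such that
\begin{equation}\label{e:lower}
\int_{\CC}u^2(\cdot,t)\,d\gamma\ge c\,e^{-\alpha_0t}\qquad\text{for all large }t.
\end{equation}
In particular, if $e^{\alpha t}\int_{\CC}u^2\,d\gamma\to0$ as $t\to\infty$ for every $\alpha\in\mathbb N$, then $u\equiv0$ on $\CC\times[0,\infty)$.
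\end{Thm}

A few more lines give the local lower bound of \cite[Theorem 1.3]{HZ25}, in the following form.

\begin{Thm}\label{t:local}
Let $u\not\equiv0$ be as in Theorem \ref{t:main}, and suppose also that $\|u(\cdot,t)\|_{C^1(\CC)}\to0$. Then there is $\alpha_0$ such that every nonempty open set $\Omega\subset\CC$ satisfies
\[
\liminf_{t\to\infty}\,e^{\alpha_0t}\int_\Omega u^2(\cdot,t)\,d\gamma>0.
\]
\end{Thm}

\subsection{The method and earlier arguments}

Write the graph equation as $\partial_tu=Lu+\Q$, where $L$ is the linearized operator. The frequency, or Dirichlet quotient, is a classical tool for bounding solutions from below \cite{AN67,BT73}, and it is applied to graphs over shrinkers in \cite{DH25,So26}. In its usual $L^2$ form it uses the estimate $\|\Q\|_{L^2}\le C\|u\|_{C^2}\|u\|_{H^1}$, which loses a derivative. This bounds the frequency when $\|u\|_{C^2}$ is square integrable in time, which Theorem \ref{t:main} does not assume.

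We measure the frequency $N$ in $H^1$ instead. Every term of $\Q$ contains either a factor $u$ or two factors $\na u$, so the product rule gives
\[
|\Q|+|\na\Q|\le C\ep_0\,(|u|+|\na u|)\qquad\text{for }t\ge1.
\]
No derivative is lost, and the standard computation yields
\[
N'\le C\ep_0^2-\dist\Big(N,\tfrac1{2(n-k)}\ZZ\Big)^2.
\]
Thus $N$ cannot increase through the midpoint of two consecutive lattice points. It is therefore bounded, which gives \eqref{e:lower}.

A level that a Dirichlet quotient cannot cross is a \emph{spectral barrier}, an idea of Constantin, Foias, Nicolaenko and Temam \cite{CFNT89}. From \cite{HZ25} we take the observation that the cylinder has uniform spectral gaps, and the idea of estimating $\Q$ and $u$ in the same norm. There this is done in higher order space-time Sobolev norms, which must be compared with norms built from powers of $L$. The decay is then transferred to those norms by interpolation, the solution is split into three spectral parts at each eigenvalue, and the alternatives of the Filippas--Kohn and Merle--Zaag lemma are analyzed. None of these steps is needed here. Moreover, the inequality for $N$ also gives backward uniqueness near $t=0$, where the higher derivatives of $u$ need not be small. We quote only interior parabolic regularity and the standard facts about spherical harmonics and Hermite polynomials.

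\section{The graph equation over a cylinder}

In this section we compute $\Q$ and estimate it in $H^1$. Put $m=n-k$ and $\rho=\sqrt{2m}$, and write points of $\CC$ as $(\theta,y)\in\mathbb S^m_\rho\times\RR^k$. The symbols $\na$ and $\Delta$ refer to the product metric, and subscripts indicate a factor. Throughout, $u$ is the graph function of a solution of \eqref{e:rmcf} with respect to the outward normal, and
\begin{equation}\label{e:small}
|u|+|\na u|\le\ep\le1\qquad\text{on }\CC\times[0,\infty).
\end{equation}

Let $r$ be the distance to the axis, so that the Euclidean metric is $dr^2+(r/\rho)^2g_{\mathbb S^m_\rho}+dy^2$. Then $M_t$ is the zero set of $F=r-\rho-u$. On this set \eqref{e:rmcf} reads
\[
\partial_tF=\Delta_{\RR^{n+1}}F-\frac{D^2F(DF,DF)}{|DF|^2}-\frac12X\cdot DF.
\]
With $\xi=(\rho/r)^2\na_\theta u+\na_yu$ we have
\begin{gather*}
DF=\partial_r-\xi,\qquad |DF|^2=1+\xi\cdot\na u,\qquad X\cdot DF=r-y\cdot\na_yu,\\
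\Delta_{\RR^{n+1}}F=\frac mr-\frac{\rho^2}{r^2}\Delta_\theta u-\Delta_yu,\\
D^2F(DF,DF)=\frac12(\partial_r-\xi)|DF|^2=-\frac{\rho^2}{r^3}|\na_\theta u|^2-\na^2u(\xi,\xi).
\end{gather*}
From now on $r=\rho+u\ge\sqrt2-1$. Since $\frac r2-\frac mr=u-\frac{u^2}{2r}$ and $\frac{\rho^2}{r^2}=1-\frac{r+\rho}{r^2}u$, we obtain
\begin{equation}\label{e:graph}
\partial_tu=Lu+\Q,\qquad L=\Delta-\frac y2\cdot\na_y+1,
\end{equation}
where
\begin{equation}\label{e:Q}
\Q=-u\Big(\frac u{2r}+\frac{r+\rho}{r^2}\Delta_\theta u\Big)-\frac{\na^2u(\xi,\xi)+\rho^2r^{-3}|\na_\theta u|^2}{1+\xi\cdot\na u}.
\end{equation}
This equation is quasilinear and parabolic: the coefficient of $\na^2u$ is the inverse of the induced metric $(r/\rho)^2g_{\mathbb S^m_\rho}+dy^2+du\otimes du$.

We use two textbook interior estimates for a smooth function $v(z,s)$ on $B_1\times(-\tau,0]\subset\RR^n\times\RR$.
\begin{enumerate}
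\item[(R1)] Suppose that $\partial_sv=a^{ij}(z,s,v,Dv)D_{ij}v+b(z,s,v,Dv)$, and that $(z,s,v,Dv)$ stays in a compact convex set $E$ near which $a,b$ are smooth and $a$ is positive definite. Then each derivative of $v$ is bounded on $B_{1/2}\times(-\tau/2,0]$ in terms of its order and $n,\tau,E,a,b$.
\item[(R2)] Suppose that $v$ solves a homogeneous, linear, uniformly parabolic equation on $B_{1/2}\times(-\tau/2,0]$ whose coefficients are bounded together with each of their derivatives. Then $|D^pv(0,0)|\le C\sup|v|$, where $C$ depends only on $n,p,\tau$, the ellipticity constant and those bounds.
\end{enumerate}
Here (R2) is the interior Schauder estimate \cite[Chapter IV, Theorem 10.1]{LSU68}, and (R1) is the H\"older gradient estimate \cite[Chapter VI, Theorem 1.1]{LSU68} followed by the Schauder bootstrap. To apply them we remove the unbounded drift by a dilation, as in \cite{HZ25}.

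\begin{Lem}\label{l:reg}
For $p\ge0$, $0<\tau\le1$ and $t\ge\tau$ we have $\|u(\cdot,t)\|_{C^p(\CC)}\le C(n,p,\tau)\,\ep$.
\end{Lem}

\begin{proof}
Let $v(\theta,y,s)=u(\theta,e^{s/2}y,t+s)$ for $-\tau<s\le0$. Then $|v|+|\na v|\le\ep$, and $v$ solves \eqref{e:graph} with the drift term deleted and $\na_y$ replaced by $e^{-s/2}\na_y$. This equation does not involve $t$, and it is invariant under rotations in $\theta$ and translations in $y$. In product normal coordinates it therefore has the form in (R1), with the same $a,b,E$ about every point of $\CC$. Hence each derivative of $v$ is bounded on $B_{1/2}\times(-\tau/2,0]$ in terms of its order, $n$ and $\tau$.

Since $b(z,s,0,0)=0$, we can write $b=b^iD_iv+b^0v$, where $b^0,\dots,b^n$ are smooth functions of $(z,s,v,Dv)$. So (R2) applies, and the lemma follows from $v(\cdot,0)=u(\cdot,t)$.
\end{proof}

From now on, $\la\cdot,\cdot\ra$ and $\|\cdot\|$ without a subscript denote the \emph{Gaussian $H^1$} inner product and norm:
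\[
\la v,w\ra=\int_{\CC}(vw+\na v\cdot\na w)\,d\gamma.
\]

\begin{Pro}\label{p:Q}
For $0<\tau\le1$ and $t\ge\tau$ we have $\|\Q(\cdot,t)\|\le C_0(n,\tau)\,\ep\,\|u(\cdot,t)\|$.
\end{Pro}

\begin{proof}
Let $\beta=\|u(\cdot,t)\|_{C^3}$. The two terms of \eqref{e:Q} have the form
\[
\Q=uf+B(\na u,\na u),\qquad f=-\frac u{2r}-\frac{r+\rho}{r^2}\Delta_\theta u,
\]
where the symmetric tensor $B$ is affine in $\na^2u$. Its coefficients are smooth expressions in $u$, $\na u$ and the parallel projections onto the two factors. By \eqref{e:small}, with $C=C(n)$,
\[
|f|+|\na f|\le C\beta,\qquad |B|\le C(1+\beta),\qquad|\na B|\le C(\beta+\beta^2).
\]
Each term of
\[
\na_i\Q=u\,\na_if+f\,\na_iu+(\na_iB)(\na u,\na u)+2B(\na_i\na u,\na u)
\]
still has a factor $u$ or $\na u$. Using $|\na u|\le\min\{1,\beta\}$, we get
\[
|\Q|+|\na\Q|\le C(\beta+\beta^2)(|u|+|\na u|).
\]
By Lemma \ref{l:reg}, $\beta+\beta^2\le C(n,\tau)\ep$. Now square and integrate.
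\end{proof}

\section{Lower bounds for global graphs}

In this section we prove Theorems \ref{t:main} and \ref{t:local}. Set
\[
A=2-L=1-\Delta+\frac y2\cdot\na_y.
\]
Let $\mathcal P$ be the space of smooth functions on $\CC$ that, together with each of their covariant derivatives, grow at most polynomially. The operator $A$ preserves $\mathcal P$. For $v,w\in\mathcal P$, integration by parts gives
\begin{equation}\label{e:sym}
\la v,w\ra=\int v\,Aw\,d\gamma,\qquad \la Av,w\ra=\int Av\,Aw\,d\gamma.
\end{equation}
So $A$ is symmetric on $\mathcal P$ for both the $L^2$ and the $H^1$ inner product.

\begin{Lem}\label{l:gap}
For $v\in\mathcal P$ and $\Lambda\in\RR$ we have $\|(A-\Lambda)v\|\ge\dist(\Lambda,\frac1{2m}\ZZ)\,\|v\|$.
\end{Lem}

\begin{proof}
Products of spherical harmonics in $\theta$ and Hermite polynomials in $y$ form an orthonormal basis $(\phi_l)$ of $L^2(\gamma)$. If the two factors of $\phi_l$ have degrees $i$ and $j$, then $A\phi_l=\lambda_l\phi_l$, where
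\[
\lambda_l=1+\frac{i(i+m-1)}{2m}+\frac j2\in\frac1{2m}\ZZ.
\]
Let $v_l=\int v\phi_l\,d\gamma$. By \eqref{e:sym} and Parseval's identity, $\|v\|^2=\sum\lambda_lv_l^2$ and $\|(A-\Lambda)v\|^2=\sum(\lambda_l-\Lambda)^2\lambda_lv_l^2$. Compare these sums term by term.
\end{proof}

For $t>0$ let $I(t)=\|u(\cdot,t)\|^2$. Where $I>0$, define
\[
N=\frac{\la Au,u\ra}{\|u\|^2},\qquad K=\frac{\|\Q\|}{\|u\|}.
\]
Lemma \ref{l:reg} and \eqref{e:graph} give $|\na^pu|+|\na^p\partial_tu|\le C(n,p,\tau)(1+|y|)$ for $t\ge\tau$. Hence $u$, $\partial_tu$ and $\Q$ lie in $\mathcal P$ at positive times. The same bound shows that $I$ and $\la Au,u\ra$ are $C^1$ on $(0,\infty)$ and may be differentiated under the integral sign.

\begin{Lem}\label{l:freq}
At every $t>0$ with $I(t)>0$,
\begin{align}
(\log I)'&\ge2(2-N-K),\label{e:I}\\
N'&\le K^2-\dist\big(N,\tfrac1{2m}\ZZ\big)^2.\label{e:N}
\end{align}
\end{Lem}

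\begin{proof}
Put $w=(A-N)u$. Then $\la w,u\ra=0$ and $\partial_tu=(2-N)u-w+\Q$. Thus $I'=2(2-N)I+2\la u,\Q\ra$, which gives \eqref{e:I}. By the symmetry of $A$,
\[
IN'=2\la Au,\partial_tu\ra-2N\la u,\partial_tu\ra=2\la w,\partial_tu\ra=2\la w,\Q\ra-2\|w\|^2\le\|\Q\|^2-\|w\|^2.
\]
Lemma \ref{l:gap} with $\Lambda=N(t)$ now gives \eqref{e:N}.
\end{proof}

\subsection{Decay on the whole cylinder}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\ep_0=\ep_0(n)\le1$ with $C_0(n,1)\ep_0<\frac1{4n}$, where $C_0$ is the constant of Proposition \ref{p:Q}. Suppose that $u\not\equiv0$. By continuity, $I(t_0)>0$ for some $t_0>0$.

We first check that $I$ stays positive. Otherwise it has a first zero $T>t_0$. On $[t_0,T)$ the function $K$ is bounded by Proposition \ref{p:Q}, so $N$ is bounded above by \eqref{e:N}. Then $\log I$ is bounded below on $[t_0,T)$ by \eqref{e:I}, which contradicts $I(T)=0$.

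Next let $t_1=\max\{t_0,1\}$, so that $K<\frac1{4m}$ on $[t_1,\infty)$. Choose an odd multiple $\Lambda$ of $\frac1{4m}$ with $\Lambda>N(t_1)$. If $N$ reached $\Lambda$ after $t_1$, then $N'\ge0$ at the first such time. But at that time \eqref{e:N} gives $N'\le K^2-(4m)^{-2}<0$. Hence $N$ stays below $\Lambda$, and with \eqref{e:I} we obtain
\begin{equation}\label{e:barrier}
N(t)<\Lambda,\qquad I(t)\ge I(t_1)e^{-2\Lambda(t-t_1)}\qquad\text{for all }t\ge t_1.
\end{equation}

Finally, \eqref{e:sym} and the Cauchy--Schwarz inequality give
\[
I^2=\Big(\int u\,Au\,d\gamma\Big)^2\le\int(Au)^2\,d\gamma\int u^2\,d\gamma=NI\int u^2\,d\gamma.
\]
So $\int u^2\,d\gamma\ge I/\Lambda$ for $t\ge t_1$, and \eqref{e:lower} follows from \eqref{e:barrier} with $\alpha_0=2\Lambda$.
\end{proof}

\subsection{Decay on open subsets}

We show that $u$ concentrates on finitely many modes; a similar projection estimate appears in \cite[Section 2]{So26}. We then compare norms on a finite-dimensional space, as in \cite{HZ25}.

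\begin{proof}[Proof of Theorem \ref{t:local}]
Keep $t_1$ and $\Lambda$ from \eqref{e:barrier}. Proposition \ref{p:Q}, applied to the time translates of $u$, shows that $K(t)\to0$. Let $P$ be the spectral projection onto the span of the $\phi_l$ with $\lambda_l\le\Lambda+1$. It has finite rank, commutes with $A$, and is orthogonal in $H^1$. Put $h=u-Pu$ and $R=\|h\|^2/I\le1$. Since $\la Ah,h\ra\ge(\Lambda+1)\|h\|^2$,
\[
(\|h\|^2)'=2\la h,(2-A)h+\Q\ra\le2(1-\Lambda)\|h\|^2+2KI.
\]
Together with \eqref{e:I} and \eqref{e:barrier}, this gives
\[
R'\le2(N-\Lambda-1)R+2K+2KR\le-2R+4K\qquad\text{for }t\ge t_1.
\]
Therefore $R(t)\to0$.

The range of $P$ is a finite-dimensional space of real-analytic functions on the connected manifold $\CC$. So there is $c_\Omega>0$ with $\|v\|_{L^2(\Omega,\gamma)}\ge c_\Omega\|v\|$ for every $v$ in that range. For large $t$ it follows that
\[
\|u\|_{L^2(\Omega,\gamma)}\ge c_\Omega\|Pu\|-\|h\|=\big(c_\Omega\sqrt{1-R}-\sqrt R\big)\sqrt I\ge\tfrac12c_\Omega\sqrt I.
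\]
By \eqref{e:barrier}, the theorem holds with $\alpha_0=2\Lambda$, which does not depend on $\Omega$.
\end{proof}

\begin{thebibliography}{CFNT89}

\bibitem[AN67]{AN67} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem[BT73]{BT73} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem[CFNT89]{CFNT89} P. Constantin, C. Foias, B. Nicolaenko and R. Temam, \emph{Spectral barriers and inertial manifolds for dissipative partial differential equations}, J. Dynam. Differential Equations \textbf{1} (1989), 45--73.

\bibitem[DH25]{DH25} J. M. Daniels-Holgate and O. Hershkovits, \emph{How close is too close for singular mean curvature flows?}, preprint, 2025.

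\bibitem[HZ25]{HZ25} Y. Huang and X. Zhao, \emph{On the rate of convergence of cylindrical singularity in mean curvature flow}, arXiv:2510.23499.

\bibitem[H90]{H90} G. Huisken, \emph{Asymptotic behavior for singularities of the mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[LSU68]{LSU68} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem[MS23]{MS23} R. Martin-Hagemayer and N. Sesum, \emph{On the rate of convergence of the rescaled mean curvature flow}, arXiv:2302.06742.

\bibitem[Se08]{S08} N. Sesum, \emph{Rate of convergence of the mean curvature flow}, Comm. Pure Appl. Math. \textbf{61} (2008), 464--485.

\bibitem[So26]{So26} Q. Song, \emph{Convergence rate of rescaled mean curvature flows over asymptotically conical shrinkers}, arXiv:2611.31476.

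\bibitem[St20]{S20} N. Strehlke, \emph{A unique continuation property for the level set equation}, Int. Math. Res. Not. IMRN (2020).

\end{thebibliography}

\end{document}
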